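\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Lang}{\mathcal L}
\newcommand{\bK}{\mathbf K}
\newcommand{\bJ}{\mathbf J}
\newcommand{\Path}{\mathbb P}
\newcommand{\Sub}{\mathbb S}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Struct}{\mathbf{Struct}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\emb}{\rightarrowtail}
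\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\bfe}{\leftrightarrow}
\newcommand{\eqk}{\equiv_{\infty,\kappa}}
\newcommand{\FG}[1]{\langle #1\rangle}
\newcommand{\I}[1]{[\![#1]\!]}

\begin{document}

\title{The expressive power of accessible wooded and arboreal adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reggio and Riba proved that a finitely accessible wooded adjunction cannot distinguish $\Lang_{\infty,\omega}$-equivalent structures, provided that its paths are finitely presentable and that path embeddings are detected by the left adjoint. We remove both provisos and treat all regular cardinals $\kappa$: no $\kappa$-accessible wooded adjunction distinguishes $\Lang_{\infty,\kappa}$-equivalent structures. This bound is attained on every locally $\kappa$-presentable category. It follows that no accessible wooded adjunction captures monadic second-order logic.

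We then determine exactly which equivalence relations arise by transferring path bisimilarity along $\kappa$-accessible wooded adjunctions. They are the logical equivalences of the fragments of $\Lang_{\infty,\kappa}$ generated by trees of guarded quantifiers. Arboreal adjunctions correspond to guards that are conjunctions of fewer than $\kappa$ atomic formulae.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Game comonads \cite{ADW,AS} turn the plays of a model comparison game into a structure, and arboreal categories \cite{AR23} axiomatise the objects obtained in this way. Any two objects of an arboreal category, or more generally of a \emph{wooded} category $\cC$ \cite{RR}, can be compared by a back-and-forth game, whose moves are embeddings of \emph{paths}. A right adjoint $R\colon\cE\to\cC$ then induces a relation on a category $\cE$ of structures: we put $M\bfe_R N$ if Duplicator wins the game on $RM$ and $RN$. This paper asks which relations are obtained.

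Suppose that the adjunction is finitely accessible. The main result of Reggio and Riba \cite[Theorem~3.29]{RR}, surveyed in \cite[\S9]{AR24}, is that equivalence in $\Lang_{\infty,\omega}$ implies $\bfe_R$ under two further assumptions:
\begin{enumerate}[(a)]
\item every path of $\cC$ is finitely presentable;
\item a morphism out of a path is an embedding exactly when the left adjoint sends it to an embedding of structures.
\end{enumerate}
They also show that (b) can be replaced by the assumption that path embeddings are definable. Both (a) and (b) can fail for Ehrenfeucht--Fra\"iss\'e games, the first over infinite signatures and the second in the presence of equality \cite[Remark~3.25 and Example~3.30]{RR}.

A familiar example suggests that finite presentability should not matter. The ring $\mathbb Q$ is not finitely generated, and yet a ring admits a homomorphism from $\mathbb Q$ if, and only if, it satisfies
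\[
\textstyle\bigwedge_{n\geq1}(\exists z)\,(nz=1).
\]
The witnesses are chosen separately, but they fit together because $\mathbb Z\to\mathbb Q$ is an epimorphism. We shall see that paths always behave in this way.

Our first result, Theorem~\ref{thm:bound}, needs neither (a) nor (b), and holds for every regular cardinal $\kappa$. For \emph{any} $\kappa$-accessible wooded adjunction,
\[
M,N\text{ equivalent in }\Lang_{\infty,\kappa}\quad\Longrightarrow\quad M\bfe_R N,
\]
and on every locally $\kappa$-presentable $\cE$ some $\kappa$-accessible arboreal adjunction attains this bound. Uncountable cardinals were proposed in the conclusion of \cite{RR} as a way to reach stronger logics. They do give $\Lang_{\infty,\kappa}$, but they never give monadic second-order logic (Corollary~\ref{cor:mso}).

Our second result, Theorem~\ref{thm:class}, replaces the bound by a classification. It is stated for the \emph{path bisimilarity} of Joyal, Nielsen and Winskel \cite{JNW}. This implies back-and-forth equivalence, and agrees with it when embeddings between paths are unique, as they are for the usual game comonads. The relations obtained from $\kappa$-accessible wooded adjunctions are exactly the equivalences in fragments of $\Lang_{\infty,\kappa}$ generated by a tree of quantifiers
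\[
(\exists\vec y)\big(\gamma(\vec x,\vec y)\wedge{-}\big).
\]
When $\cE$ is the category of all structures for a signature, the guards $\gamma$ are the arbitrary conjunctions of atomic formulae. For arboreal adjunctions, one gets exactly the fragments whose guards are conjunctions of fewer than $\kappa$ atomic formulae. In general the two classes of relations are different (Example~\ref{ex:separate}).

\subsubsection*{Technical overview of our main results}
In a locally $\kappa$-presentable wooded category, every path is a quotient of a $\kappa$-presentable object. Left adjoints preserve epimorphisms, so a morphism from a path to $RM$ is determined by fewer than $\kappa$ elements of $M$. Whether a tuple determines such a morphism, and whether that morphism is an embedding, are both questions about factoring through epimorphisms of $\cE$. We show that all such questions are expressible in $\Lang_{\infty,\kappa}$. The link between epimorphisms and definability goes back to Isbell \cite{Isbell} and Bacsich \cite{Bacsich}. This gives the upper bound and also Hintikka formulae. We need neither the word-constructions used in \cite{RR} nor preservation theorems for accessible functors such as those of \cite{BR}.

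Our fragments are versions of the path logic of \cite{JNW}, interpreted in $\cE$. The classification has two main steps. For arboreal categories, we show that bisimilarity can be tested on $\kappa$-presentable objects, even when the paths are not $\kappa$-presentable. For wooded categories, we have to realise an infinite guard without letting the game observe its approximations. We do so by building a factorisation system in which each approximation has infinitely many subobjects, and hence is not a path.

\subsubsection*{Organisation of the paper}
We fix notation in \S\ref{sec:prelim} and state the main results in \S\ref{sec:bfe}. Formulae for epimorphisms are constructed in \S\ref{sec:epi}, and applied to games in \S\ref{sec:hintikka}. The two directions of the classification occupy \S\S\ref{sec:to}--\ref{sec:from}, and the proofs are assembled in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

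Throughout, $\kappa$ is an infinite regular cardinal, and \emph{$\kappa$-small} means of cardinality less than $\kappa$. Our reference for locally presentable categories is \cite{AR94}. We write $\widehat{\bK}$ for the category of presheaves on $\bK$.

\subsection{Structures and infinitary logic}\label{sec:struct}
Let $\Sigma$ be a many-sorted signature whose symbols have $\kappa$-small arities, and let $\Struct(\Sigma)$ be the category of $\Sigma$-structures and homomorphisms. A \emph{context} is a $\kappa$-small set of sorted variables. The logic $\Lang_{\infty,\kappa}$ is generated from atomic formulae, including equalities, by negation, set-indexed conjunctions and quantification over contexts. The free variables of each formula must lie in a context. We write $(M,\vec a)\eqk(N,\vec b)$ if the two tuples satisfy the same formulae.

\begin{fact}\label{fact:karp}
If $(M,\vec a)\eqk(N,\vec b)$ and $\vec c$ is a $\kappa$-small tuple in $M$, then $(M,\vec a\vec c)\eqk(N,\vec b\vec d)$ for some $\vec d$.
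\end{fact}

Indeed, otherwise choose for each $\vec d$ a formula $\varphi_{\vec d}$ true of $\vec a\vec c$ and false of $\vec b\vec d$. Then $(\exists\vec y)\bigwedge_{\vec d}\varphi_{\vec d}$ separates $\vec a$ from $\vec b$.

We fix a \emph{$\kappa$-cartesian theory} $T$, that is, a set of sentences
\[
(\forall\vec x)\big(\varphi(\vec x)\to(\exists!\vec y)\,\psi(\vec x,\vec y)\big)
\]
where $\vec x,\vec y$ are contexts and $\varphi,\psi$ are $\kappa$-small conjunctions of atomic formulae. From now on,
\[
\cE=\Mod(T).
\]
This category is locally $\kappa$-presentable, and it is reflective and closed under $\kappa$-filtered colimits in $\Struct(\Sigma)$. Up to equivalence, every locally $\kappa$-presentable category has this form \cite[Chapter~5]{AR94}. The case $\kappa=\omega$ covers the cartesian theories of \cite{RR} without change of signature: just put cartesian formulae in prenex form.

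Let $\vec x$ be a set of variables and $\Theta$ a set of atomic formulae in $\vec x$, both of any size. We write $\FG{\vec x\mid\Theta}$ for the object of $\cE$ with this presentation. Its morphisms to $M$ are the tuples of $M$ satisfying $\Theta$. In particular, we identify tuples with morphisms out of $\FG{\vec x}=\FG{\vec x\mid\emptyset}$. Every object has a presentation, and is the $\kappa$-directed colimit of the $\kappa$-presentable objects given by the $\kappa$-small parts of that presentation. So every $\kappa$-presentable object is a retract of one with a $\kappa$-small presentation.

\begin{definition}
An object $D\in\cE$ is \emph{$\kappa$-dominated} if there is an epimorphism $\FG{\vec x}\to D$ for some context $\vec x$.
\end{definition}

By the above, $\kappa$-presentable objects are $\kappa$-dominated.

\subsection{Wooded and arboreal categories}\label{sec:wooded}
A \emph{wooded category} \cite{RR} is a locally small, well-powered category with an initial object $\zero$ and a factorisation system, consisting of \emph{quotients} $\epi$ and \emph{embeddings} $\emb$, which is proper and stable. \emph{Proper} means that quotients are epic and embeddings are monic. \emph{Stable} means that pullbacks of quotients along embeddings exist and are quotients.

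If $gf$ is an embedding then so is $f$, and dually for quotients. Hence
\begin{equation}\label{eq:emb}
\text{$f$ is an embedding}\iff\text{$f$ factors through no non-invertible quotient of its domain.}
\end{equation}

Let $\Sub a$ be the poset of embeddings into $a$, taken up to isomorphism. An object $P$ is a \emph{path} if $\Sub P$ is a finite chain. The initial object is a path, and paths are closed under quotients and under domains of embeddings. The embeddings of paths into $a$ form a tree $\Path a\subseteq\Sub a$, whose root $\bot_a$ is given by the factorisation $\zero\epi\zero_a\emb a$ \cite[Lemma~3.5]{RR}. Covering relations are denoted by $\prec$. A morphism $f\colon a\to b$ induces, functorially, a monotone map $\Path f\colon\Path a\to\Path b$ sending $m$ to the image of $fm$.

A wooded category is \emph{arboreal} \cite{AR23} if:
\begin{enumerate}[(i)]
\item whenever a composite $P\to Q\to Q'$ of morphisms between paths is a quotient, so is $P\to Q$;
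\item every object $a$ is the colimit of the diagram $\Path a$;
\item coproducts of sets of paths exist, and any morphism from a path to a non-empty such coproduct factors through a coprojection.
\end{enumerate}
Jakl and Reggio \cite{JR} have amended (iii), replacing coproducts by colimits of tree-shaped diagrams of embeddings between paths. Our results hold with either version.

A \emph{wooded adjunction} is a functor $R\colon\cE\to\cC$, with $\cC$ wooded, that has a left adjoint $L$. It is \emph{arboreal} if $\cC$ is. It is \emph{$\kappa$-accessible} if $\cC$ is locally $\kappa$-presentable and $R$ preserves $\kappa$-filtered colimits. In that case $L$ preserves $\kappa$-presentable objects.

\section{Back-and-forth equivalence and bisimilarity}\label{sec:bfe}

\subsection{Games and bisimulations}
Let $a,b$ be objects of a wooded category $\cC$. The positions of the game $\cG(a,b)$ are the pairs $(m,n)\in\Path a\times\Path b$. In each round, Spoiler replaces one component by an element covering it, and Duplicator must do the same with the other component. Duplicator wins if they can always answer and, at every position of the play, $m$ and $n$ have isomorphic domains. We write $a\bfe b$ if Duplicator has a winning strategy from $(\bot_a,\bot_b)$.

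The next notion is due to Joyal, Nielsen and Winskel \cite{JNW}.

\begin{definition}
Let $\bK$ be a category with a distinguished object $k_0$, and let $X,Y$ be presheaves on $\bK$ whose values at $k_0$ are singletons. A \emph{bisimulation} is a family $Z_k\subseteq X(k)\times Y(k)$, with $Z_{k_0}\neq\emptyset$, satisfying the following condition and its symmetric version:
\begin{itemize}
\item if $(x,y)\in Z_k$, $u\colon k\to k'$ and $X(u)(x')=x$, then there is $y'$ with $Y(u)(y')=y$ and $(x',y')\in Z_{k'}$.
\end{itemize}
We say that $y'$ is obtained by \emph{matching $x'$ along $u$}.

Let $\bK$ be a subcategory of $\cC$ containing $k_0=\zero$. Then $a,b\in\cC$ are \emph{$\bK$-bisimilar} if there is a bisimulation between the restrictions of $\cC(-,a)$ and $\cC(-,b)$ to $\bK$. When $\bK$ is the full subcategory of paths, we call them \emph{path bisimilar} and write $a\sim b$.
\end{definition}

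For a wooded adjunction, $M\sim_RN$ means $RM\sim RN$, and $M\bfe_RN$ means $RM\bfe RN$.

\begin{lemma}\label{lem:compare}
If $a\sim b$ then $a\bfe b$. The converse holds if there is at most one embedding $Q\emb Q'$ for any paths $Q,Q'$ that embed into $a$.
\end{lemma}

\begin{proof}
Let $Z$ be a path bisimulation and $(f,g)\in Z_P$. Quotients of $P$ are paths, so $f$ and $g$ factor through the same quotients of $P$. By \eqref{eq:emb}, $f$ is an embedding exactly when $g$ is.

Duplicator keeps the position represented by a pair in $Z$. Matching $\bot_a$ along $\zero\epi\zero_a$ gives an embedding $\zero_a\emb b$, which represents $\bot_b$. Suppose that Spoiler moves from $(m,n)$ to $m'\succ m$, where $m'\colon P'\emb a$. Then $m=m'\ell$ with $\ell\prec\mathrm{id}$ in $\Sub P'$. Matching $m'$ along $\ell$ gives an embedding $n'$ with $n=n'\ell$, so $n\prec n'$. Moves in $b$ are symmetric.

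Conversely, assume $a\bfe b$ and the uniqueness of embeddings. Let $Z_P$ consist of the pairs $(me,ne)$, where $e\colon P\epi Q$ and the embeddings $m\colon Q\emb a$, $n\colon Q\emb b$ form a position from which Duplicator wins. Then $Z_\zero\neq\emptyset$. Suppose $f'u=me$ with $u\colon P\to P'$, and factor $f'=m'e'$. There is a diagonal $\ell$ with $\ell e=e'u$ and $m'\ell=m$. Let Spoiler climb from $m$ to $m'$. Duplicator reaches some $n'\geq n$, which we represent with the same domain as $m'$. By uniqueness of embeddings, $n=n'\ell$. Hence $n'e'$ matches $f'$. The symmetric condition is proved in the same way.
\end{proof}

\begin{remark}\label{rem:twist}
The uniqueness of embeddings between paths is asserted for all wooded categories in \cite[Lemma~3.8]{RR}, but it has to be assumed, and we do not use that lemma. Consider the presheaf category whose objects consist of a set $U$ with an involution and two maps $V\to U\leftarrow W$. Let $a$ and $b$ both have $U=\{0,1\}$ with the swap, $V=\{v\}$, $W=\{w\}$ and $v\mapsto0$. Let $w\mapsto0$ in $a$ and $w\mapsto1$ in $b$. In both objects the paths are $\emptyset$, $U$, $U\cup\{v\}$ and $U\cup\{w\}$, and $a\bfe b$. The path $U$ has two automorphisms. Its inclusion in $a$ extends to both larger paths of $a$, whereas no morphism $U\to b$ does. So $a\not\sim b$.
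\end{remark}

\subsection{Guard trees}\label{sec:guards}
A \emph{guard} in a context $\vec x$ is an expression
\[
\textstyle\gamma(\vec x)=(\exists\vec z)\bigwedge\Theta(\vec x,\vec z),
\]
where $\vec z$ is any set of variables and $\Theta$ any set of atomic formulae, such that in each $M\in\cE$ every value of $\vec x$ has at most one witness $\vec z$. The guard is \emph{basic} if $\vec z$ is empty and $\Theta$ is $\kappa$-small.

Uniqueness of witnesses says that the canonical morphism $e\colon\FG{\vec x}\to\FG{\vec x\vec z\mid\Theta}$ is epic, and a tuple satisfies $\gamma$ exactly when it factors through $e$. Conversely, every epimorphism out of $\FG{\vec x}$ yields a guard, by presenting its codomain. Over $\cE$, every guard is equivalent to a formula of $\Lang_{\infty,\kappa}$ (Corollary~\ref{cor:guard}). If $\cE=\Struct(\Sigma)$ then epimorphisms are surjective, so guards amount to arbitrary conjunctions of atomic formulae in $\vec x$.

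\begin{definition}
A \emph{guard tree} $\Gamma$ consists of a tree $F$, in which each node has finitely many predecessors, together with a context $\vec x_t$ and a guard $\gamma_t(\vec x_t)$ for each $t\in F$. We require $\vec x_s\subseteq\vec x_t$ for $s\leq t$, and that the root $\bot$ have the empty context and the guard $\top$. It is \emph{basic} if all its guards are.

Let $(\Lang_t)_{t\in F}$ be the least classes of formulae that are closed under negation and set-indexed conjunctions, and such that, for $s\prec t$,
\[
\varphi\in\Lang_t\quad\Longrightarrow\quad(\exists\,\vec x_t\setminus\vec x_s)(\gamma_t\wedge\varphi)\in\Lang_s .
\]
We write $M\equiv_\Gamma N$ if $M$ and $N$ satisfy the same sentences of $\Lang_\bot$.
\end{definition}

Let $\I{t}_M$ be the set of values of $\vec x_t$ in $M$ that satisfy $\gamma_s$ for all $s\leq t$. With restriction of tuples, $\I{-}_M$ is a presheaf on $F$. We take $\bot$ as the distinguished object.

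\begin{lemma}\label{lem:hm}
$M\equiv_\Gamma N$ if, and only if, $\I{-}_M$ and $\I{-}_N$ are bisimilar.
\end{lemma}

\begin{proof}
This is the usual Hennessy--Milner argument, cf.\ \cite{JNW}. By induction on formulae, tuples related by a bisimulation at $t$ agree on $\Lang_t$. Conversely, relate $\vec a\in\I{t}_M$ and $\vec b\in\I{t}_N$ when they agree on $\Lang_t$. The argument for Fact~\ref{fact:karp} provides matches along each $s\prec t$, and hence along each $s\leq t$.
\end{proof}

\subsection{Main results}
Recall that $\cE$ is the category of models of an arbitrary $\kappa$-cartesian theory.

\begin{theorem}\label{thm:bound}
Let $R\colon\cE\to\cC$ be a $\kappa$-accessible wooded adjunction. For all $M,N\in\cE$,
\[
M\eqk N\quad\Longrightarrow\quad M\sim_RN\quad\Longrightarrow\quad M\bfe_RN .
\]
Moreover, there is a $\kappa$-accessible arboreal adjunction on $\cE$ for which the three relations coincide.
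\end{theorem}

For $\kappa=\omega$, this contains \cite[Theorem~3.29]{RR} without assumptions (a) and (b). The definability of ranks by Hintikka formulae is also unconditional, see Theorem~\ref{thm:hintikka}.

\begin{theorem}\label{thm:class}
Let $\approx$ be a relation on the objects of $\cE$.
\begin{enumerate}[(1)]
\item $\approx$ equals $\sim_R$ for some $\kappa$-accessible wooded adjunction if, and only if, it equals $\equiv_\Gamma$ for some guard tree $\Gamma$.
\item The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\approx$ equals $\sim_R$ for some $\kappa$-accessible arboreal adjunction;
\item $\approx$ equals $\sim_R$ for some $\kappa$-accessible wooded adjunction whose paths are $\kappa$-presentable;
\item $\approx$ equals $\equiv_\Gamma$ for some basic guard tree $\Gamma$.
\end{enumerate}
\end{enumerate}
In each case, the adjunction can be chosen so that $\sim_R$ and $\bfe_R$ coincide.
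\end{theorem}

The next example shows that Theorem~\ref{thm:bound} covers relations that are induced by no adjunction satisfying assumption (a).

\begin{example}\label{ex:separate}
Let $\kappa=\omega$, and let $\Sigma$ have no sorts and nullary relation symbols $p_0,p_1,\dots$. Then $\cE=\Struct(\Sigma)$ is the poset of subsets of $\omega$. For any wooded adjunction the objects $RM$ are subterminal, so $\sim_R$ and $\bfe_R$ coincide by Lemma~\ref{lem:compare}.

Let $\approx$ be agreement on the sentence $\bigwedge_ip_i$. It is given by a guard tree with two nodes. It is not given by a basic guard tree. Indeed, if all guards are $\top$, then all structures are equivalent. Otherwise, a minimal node with a guard other than $\top$ yields a sentence separating $\emptyset$ from some finite set.

So $\approx$ equals $\bfe_R$ for a finitely accessible wooded adjunction, but no such adjunction is arboreal or has finitely presentable paths.
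\end{example}

Monadic second-order logic (MSO) is shown in \cite[Example~3.32]{RR} to escape finitely accessible adjunctions satisfying (a) and (b). In fact, no accessible adjunction is even as strong as MSO.

\begin{corollary}\label{cor:mso}
Let $R\colon\Struct(\{<\})\to\cC$ be a wooded adjunction such that $\cC$ has only a set of paths up to isomorphism. (This holds whenever $\cC$ is locally presentable.) There are posets $M,N$ with $M\bfe_RN$ that are separated by an MSO sentence. The sentence does not depend on $R$.
\end{corollary}

\section{Formulae for epimorphisms}\label{sec:epi}

The following lemma is a categorical form of the principle that the codomain of an epimorphism is definable over its domain, cf.\ \cite{Bacsich}. We shall use it both in $\cE$ and in arboreal categories.

\begin{lemma}\label{lem:epi}
In a cocomplete category, let $D$ be the colimit of a $\kappa$-directed diagram $(B_i)_{i\in I}$ of $\kappa$-presentable objects. Let $v_i\colon V\to B_i$ be compatible morphisms such that the induced $e\colon V\to D$ is epic.
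\begin{enumerate}[(1)]
\item For each $i$ there is $i^*\geq i$ such that any two morphisms $B_{i^*}\to X$ that agree on $V$ also agree on $B_i$.
\item A morphism $f\colon V\to X$ factors through $e$ if, and only if, it factors through every $v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pushouts $B_j+_VB_j$, for $j\geq i$, form a $\kappa$-directed diagram with colimit $D+_VD$. Since $e$ is epic, the two coprojections of $D+_VD$ are equal. So the two morphisms $B_i\to B_i+_VB_i$ become equal in the colimit. As $B_i$ is $\kappa$-presentable, they become equal at some stage $i^*$.

(2) One direction is clear. For the other, choose $g_i\colon B_i\to X$ with $g_iv_i=f$, and let $h_i$ be the restriction of $g_{i^*}$ to $B_i$. Given $i\leq j$, take $k\geq i^*,j^*$. By (1), both $h_i$ and $h_j$ are restrictions of $g_k$. So the $h_i$ form a cocone, and the induced $h\colon D\to X$ satisfies $he=f$.
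\end{proof}

Given a guard $\gamma=(\exists\vec z)\bigwedge\Theta$ in context $\vec x$, let $I_\gamma$ be the set of pairs $i=(\vec z_i,\Theta_i)$ of $\kappa$-small subsets of $\vec z$ and $\Theta$ such that the variables of $\Theta_i$ lie in $\vec x\vec z_i$. Ordered by inclusion, it is $\kappa$-directed, with least element $0=(\emptyset,\emptyset)$. Put
\begin{equation}\label{eq:approx}
B_i=\FG{\vec x\vec z_i\mid\Theta_i}.
\end{equation}
Applying Lemma~\ref{lem:epi} with $V=B_0=\FG{\vec x}$ gives the following.

\begin{corollary}\label{cor:guard}
Over $\cE$, the guard $\gamma$ is equivalent to the $\Lang_{\infty,\kappa}$-formula
\[
\textstyle\bigwedge_{i\in I_\gamma}(\exists\vec z_i)\bigwedge\Theta_i .
\]
In particular, for any context $\vec x$ and epimorphism $e\colon\FG{\vec x}\to D$, the tuples that factor through $e$ are defined by a formula of $\Lang_{\infty,\kappa}$.
\end{corollary}

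\section{The upper bound and Hintikka formulae}\label{sec:hintikka}

\subsection{Dominated paths}
We first see what accessibility says about paths.

\begin{lemma}\label{lem:paths}
In a locally $\kappa$-presentable wooded category, every path is a quotient of a $\kappa$-presentable object, and there is only a set of paths up to isomorphism. For a $\kappa$-accessible wooded adjunction, $LP$ is $\kappa$-dominated for every path $P$.
\end{lemma}

\begin{proof}
Write $P$ as a $\kappa$-directed colimit of $\kappa$-presentable objects $A_i$. The images of the morphisms $A_i\to P$ lie in the finite chain $\Sub P$, so there is a largest one, $m$. The colimit cocone factors through the monomorphism $m$, which is therefore split epic, hence invertible. So some $A_i\to P$ is a quotient.

There is only a set of paths because locally presentable categories are co-well-powered \cite[Theorem~1.58]{AR94}. The last statement holds because $L$ preserves epimorphisms and $\kappa$-presentable objects.
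\end{proof}

\begin{proposition}\label{prop:bound}
Let $R\colon\cE\to\cC$ be any wooded adjunction such that $LP$ is $\kappa$-dominated for every path $P$. Then $M\eqk N$ implies $M\sim_RN$.
\end{proposition}

\begin{proof}
We identify morphisms $P\to RM$ with their transposes $LP\to M$. Let $Z_P$ consist of the pairs $f\colon LP\to M$, $g\colon LP\to N$ such that
\[
(M,fe)\eqk(N,ge)
\]
for some context $\vec x$ and some epimorphism $e\colon\FG{\vec x}\to LP$. Since $L\zero=\FG{\emptyset}$ and $M\eqk N$, the set $Z_\zero$ is non-empty.

Let $f,g,e$ be as above. Let $u\colon P\to P'$ be a morphism of paths, and suppose $f'\circ Lu=f$. Choose a context $\vec y$, disjoint from $\vec x$, and an epimorphism $d\colon\FG{\vec y}\to LP'$. Then
\[
e'=[Lu\circ e,\,d]\colon\FG{\vec x\vec y}\to LP'
\]
is epic. By Fact~\ref{fact:karp}, there is $\vec b$ with $(M,fe,f'd)\eqk(N,ge,\vec b)$. The tuple on the left is $f'e'$. By Corollary~\ref{cor:guard}, the tuple on the right is $g'e'$ for some $g'\colon LP'\to N$. Thus $(f',g')\in Z_{P'}$. Moreover $g'\circ Lu\circ e=ge$, and so $g'\circ Lu=g$. The other condition is symmetric.
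\end{proof}

\subsection{Hintikka formulae}
Ranks in $\cG(a,b)$ are defined as in \cite[\S7.1]{RR}. A position has rank $\geq0$ if its two domains are isomorphic. It has rank $\geq\alpha+1$ if, in addition, each move of Spoiler has an answer of rank $\geq\alpha$. For a limit ordinal $\alpha$, it has rank $\geq\alpha$ if it has rank $\geq\beta$ for all $\beta<\alpha$.

Fix a $\kappa$-accessible wooded adjunction. By Lemma~\ref{lem:paths}, we can let paths range over a set of representatives, and choose epimorphisms $e_P\colon\FG{\vec x_P}\to LP$. The \emph{code} of $n\colon P\to RN$ is the tuple obtained by composing its transpose with $e_P$. It determines $n$.

\begin{theorem}\label{thm:hintikka}
For each path embedding $m\colon P\emb a$ and ordinal $\alpha$, there is a formula $H^\alpha_m(\vec x_P)$ of $\Lang_{\infty,\kappa}$ with the following property. For all $N\in\cE$ and $n\colon P\emb RN$, the code of $n$ satisfies $H_m^\alpha$ if, and only if, $(m,n)$ has rank $\geq\alpha$ in $\cG(a,RN)$.
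\end{theorem}

\begin{proof}
For a morphism of paths $u\colon P\to Q$, let $\vartheta_u(\vec x_P,\vec x_Q)$ be the formula given by Corollary~\ref{cor:guard} for the epimorphism $[Lu\circ e_P,e_Q]$, with the two contexts renamed apart. It says that $\vec x_Q$ is the code of some $n'$ and that $\vec x_P$ is the code of $n'u$. Put
\begin{align*}
\mathrm{Emb}_P(\vec x_P)&=\bigwedge_{q\colon P\epi Q\text{ not invertible}}\neg(\exists\vec x_Q)\,\vartheta_q,\\
\mathrm{Next}_{P,Q}(\vec x_P,\vec x_Q)&=\mathrm{Emb}_Q\wedge\bigvee_{\ell\colon P\emb Q,\ \ell\prec\mathrm{id}}\vartheta_\ell .
\end{align*}
By \eqref{eq:emb}, the code of a morphism satisfies $\mathrm{Emb}_P$ exactly when the morphism is an embedding. So, at the code of $n\colon P\emb RN$, the formula $\mathrm{Next}_{P,Q}$ defines the codes of the embeddings $n'\colon Q\emb RN$ that cover $n$.

We now follow the usual recursion, cf.\ \cite[\S7.2]{RR}. Let $H^0_m=\top$ and take conjunctions at limit ordinals. Let $H_m^{\alpha+1}$ be the conjunction, over all paths $Q$, of
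\[
\bigwedge_{m'}(\exists\vec x_Q)\big(\mathrm{Next}_{P,Q}\wedge H^\alpha_{m'}\big)\ \wedge\ (\forall\vec x_Q)\Big(\mathrm{Next}_{P,Q}\to\bigvee_{m'}H^\alpha_{m'}\Big),
\]
where $m'$ ranges over the embeddings $Q\emb a$ that cover $m$. By the induction hypothesis, the two conjuncts say that Spoiler's moves with domain $Q$, in $a$ and in $RN$ respectively, have answers of rank $\geq\alpha$.
\end{proof}

\section{From adjunctions to guard trees}\label{sec:to}

\subsection{Unravelling a diagram}
We need a standard property of presentations. We include the proof because it depends on the form of the axioms of $T$.

\begin{lemma}\label{lem:pres}
Let $f\colon\FG{\vec x\mid\Theta}\to B$ be a morphism of $\cE$, with $\vec x,\Theta$ $\kappa$-small and $B$ $\kappa$-presentable. Then $B$ has a $\kappa$-small presentation $\FG{\vec x\vec y\mid\Theta'}$ in which $f$ sends each generator in $\vec x$ to itself.
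\end{lemma}

\begin{proof}
In $\Struct(\Sigma)$, take a $\kappa$-small presentation of $B$ on generators $\vec y$, and add equations expressing each $f(x)$ as a term in $\vec y$. We reduce to this case using the reflector $\rho\colon\Struct(\Sigma)\to\cE$.

Let $A_0,B_0$ be $\kappa$-presentable structures. We claim that every morphism $\rho A_0\to\rho B_0$ has the form $(\rho w)^{-1}\rho g$, for a cospan $g\colon A_0\to C$, $w\colon B_0\to C$ with $C$ a $\kappa$-presentable structure and $\rho w$ invertible.

The morphisms $w$ of this kind are closed under $\kappa$-small colimits in $B_0/\Struct(\Sigma)$. So they form a $\kappa$-filtered diagram, whose colimit $B_0\to C_\infty$ is inverted by $\rho$. Each axiom of $T$ expresses injectivity with respect to two morphisms between $\kappa$-presentable structures, one for existence and one for uniqueness, and both are inverted by $\rho$. A morphism from the domain of either of them to $C_\infty$ factors through some stage $C$, and the resulting pushout is again a stage. Hence $C_\infty\models T$ and $C_\infty\cong\rho B_0$. The claim follows, since any morphism $A_0\to C_\infty$ factors through a stage.

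Now $B$ is a retract of some $\rho B_0$. It is therefore the coequaliser of the identity and an idempotent $(\rho w)^{-1}\rho g$. So $B\cong\rho B_1$, where the $\kappa$-presentable structure $B_1$ is the coequaliser of $g$ and $w$. Let $A_0$ be the structure presented by $\vec x,\Theta$. By the claim again, up to an isomorphism of its codomain, $f$ is the reflection of a morphism from $A_0$ to a $\kappa$-presentable structure.
\end{proof}

The next proof uses the tree of composable sequences, as in \cite[Example~4.11]{RR}.

\begin{proposition}\label{prop:unravel}
Let $D\colon\bK\to\cE$ be a functor with $\bK$ essentially small, $Dk_0$ initial, and every $Dk$ $\kappa$-dominated. There is a guard tree $\Gamma$ such that
\[
M\equiv_\Gamma N\iff\cE(D-,M)\text{ and }\cE(D-,N)\text{ are bisimilar}.
\]
If every $Dk$ is $\kappa$-presentable, then $\Gamma$ can be chosen basic.
\end{proposition}

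\begin{proof}
We may assume that $\bK$ is small. Let $F$ be the tree of finite composable sequences of arrows starting at $k_0$, and let $k_t$ be the last object of the sequence $t$. We define contexts $\vec x_t$ and epimorphisms $e_t\colon\FG{\vec x_t}\to Dk_t$ by recursion, starting from the empty context.

Suppose that $t$ is $s$ followed by the arrow $u$. Choose an epimorphism $d\colon\FG{\vec y}\to Dk_t$ with $\vec y$ a fresh context, and put $\vec x_t=\vec x_s\vec y$ and $e_t=[Du\circ e_s,d]$. Let $\gamma_t$ be a guard for $e_t$. In the $\kappa$-presentable case, use instead Lemma~\ref{lem:pres} to pass from a $\kappa$-small presentation of $Dk_s$ to one, $\FG{\vec x_t\mid\Theta_t}$, of $Dk_t$. Then let $e_t$ be the canonical morphism and $\gamma_t=\bigwedge\Theta_t$.

In both cases, composition with $e_t$ is a bijection $\cE(Dk_t,M)\cong\I{t}_M$, natural in $t$. A bisimulation $(Z_k)$ over $\bK$ gives the bisimulation $(Z_{k_t})$ over $F$. A bisimulation $(Z_t)$ over $F$ gives the bisimulation $(\bigcup_{k_t=k}Z_t)$ over $\bK$. We conclude by Lemma~\ref{lem:hm}.
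\end{proof}

\subsection{Coverings and open maps in arboreal categories}
Let $\cA$ be an arboreal category. A non-empty family of morphisms $f_i\colon a_i\to a$, indexed by a set, is \emph{covering} if every embedding through which all the $f_i$ factor is invertible. Quotients and non-empty colimit cocones are covering.

The next lemma collects properties of the path functor going back to \cite{AR23}. It is the only place where we use axiom (iii).

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(1)]
\item For every $f$, the map $\Path f$ preserves the root and the relation $\prec$.
\item If $(f_i\colon a_i\to a)$ is covering, then the maps $\Path f_i$ are jointly surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that taking images along a quotient $P\epi Q$ of paths is a bijection $\Sub P\to\Sub Q$. It is surjective by stability. If subobjects $P_1\emb P_2$ of $P$ have the same image $S$, then $P_1\to P_2\to S$ is a quotient. By axiom (i), $P_1\emb P_2$ is invertible.

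(2) By axiom (ii), the composites of the $f_i$ with path embeddings are covering. So we may assume that each $a_i$ is a path. Let $c=\coprod_ia_i$. (For the amended axiom (iii), let $c$ be the colimit of the subtree of $\Path a$ below the images of the $f_i$.) The induced morphism $c\to a$ is a quotient.

Pull it back along $m\colon P\emb a$ to get $c'\epi P$. The composites $Q\emb c'\epi P$, with $Q$ a path, are covering. As $\Sub P$ is a finite chain, one of them is a quotient. By axiom (iii), the corresponding $Q\to c$ factors through a coprojection. So $m$ lies below the image of some $f_i$, and we conclude by (1).
\end{proof}

\begin{remark}
For an arboreal adjunction, the implications of Theorem~\ref{thm:bound} hold as soon as $R$ preserves $\kappa$-filtered colimits, with no presentability assumption on $\cA$. Indeed, write $LP$ as a $\kappa$-directed colimit $(c_i\colon A_i\to LP)$ of $\kappa$-presentable objects, and factor the unit $P\to RLP$ as $me$. By Lemma~\ref{lem:cover}, $mq$ factors through some $Rc_i$, for some quotient $q$. If $fc_i=gc_i$, then $Rf\circ m=Rg\circ m$, and so $f=g$. Thus $c_i$ is epic and Proposition~\ref{prop:bound} applies.
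\end{remark}

For the rest of this section, $\cA$ is also locally $\kappa$-presentable. A morphism is \emph{open} if it has the right lifting property with respect to all morphisms between paths. The following construction of a span adapts that of \cite{AR23}.

\begin{lemma}\label{lem:span}
$a\sim b$ if, and only if, there is a span of open morphisms $a\leftarrow z\to b$.
\end{lemma}

\begin{proof}
A span $(p,q)$ of open morphisms gives the path bisimulation $Z_P=\{(ph,qh)\mid h\colon P\to z\}$.

Conversely, let $Z$ be a path bisimulation. Matching along isomorphisms shows that $Z$ is closed under precomposition with them. Call a pair of path embeddings $m\colon Q\emb a$, $n\colon Q\emb b$ \emph{hereditary} if $(m\ell,n\ell)$ is in $Z$ for every embedding $\ell$ into $Q$. The initial pair in the proof of Lemma~\ref{lem:compare} is hereditary. Suppose that $(m,n)$ is hereditary and $m=m'\ell$ for a path embedding $m'$. Decompose $\ell$ into steps of the relation $\prec$, and match one step at a time. This gives a hereditary pair $(m',n')$ with $n=n'\ell$.

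Hereditary pairs, seen as embeddings into $a\times b$, form a non-empty down-set of $\Path(a\times b)$. Let $z\emb a\times b$ be the image of the coproduct of their domains. By Lemma~\ref{lem:cover}(2), $\Path z$ consists exactly of the hereditary pairs.

We show that the projection $p\colon z\to a$ is open; the other case is symmetric. Let $pg=f'u$, where $u\colon P\to P'$ is a morphism of paths. Take factorisations $g=(m,n)\circ e$ and $f'=m'e'$. There is $\ell$ with $\ell e=e'u$ and $m'\ell=m$. With $n'$ as above, $(m',n')\circ e'$ is the required diagonal.
\end{proof}

A \emph{cofibration} is a morphism with the left lifting property with respect to all open morphisms. Cofibrations include the isomorphisms, and are closed under composition and pushout.

\begin{lemma}\label{lem:cof}
If $\Path v$ is injective, then $v\colon a\to b$ is a cofibration. In particular, every morphism whose domain is a path is a cofibration.
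\end{lemma}

\begin{proof}
Let $p\colon z\to x$ be open, and let $pg=hv$. For each $m\colon P_m\emb a$ in $\Path a$, write $vm=ne_m$, where $n\colon Q_n\emb b$ represents $\Path v(m)$ and $e_m$ is a quotient. By induction on the height of $n\in\Path b$, we construct compatible morphisms $d_n\colon Q_n\to z$ such that
\[
pd_n=hn,\qquad\text{and}\qquad d_ne_m=gm\ \text{ if }\ n=\Path v(m).
\]
For the root, lift against $e_{\bot_a}$.

Let $n\prec n'$, with $n=n'\ell$. If $n'$ is not in the image of $\Path v$, extend $d_n$ by lifting against $\ell$. Otherwise, $n'=\Path v(m')$ for a unique $m'$, and its parent $m=m'k$ is sent to $n$. We have $e_{m'}k=\ell e_m$, as $n'$ is monic. The pushout $S$ of $e_m$ and $k$ is a quotient of $P_{m'}$, hence a path. Since $d_ne_m=gm'k$, there is a morphism $[d_n,gm']\colon S\to z$. Lifting against $[\ell,e_{m'}]\colon S\to Q_{n'}$ extends it to the required $d_{n'}$.

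By axiom (ii), the $d_n$ induce $d\colon b\to z$ with $pd=h$ and $dv=g$. The last statement follows from Lemma~\ref{lem:cover}(1).
\end{proof}

\subsection{Testing bisimilarity on presentable objects}
Let $\bJ$ be the subcategory of $\cA$ formed by the $\kappa$-presentable objects and the cofibrations between them. It is essentially small and contains $\zero$.

\begin{proposition}\label{prop:J}
Two objects $a,b$ of a locally $\kappa$-presentable arboreal category are path bisimilar if, and only if, they are $\bJ$-bisimilar.
\end{proposition}

\begin{proof}
If $a\sim b$, take a span $(p,q)$ as in Lemma~\ref{lem:span}. The pairs $(ph,qh)$, for $h\colon A\to z$ with $A\in\bJ$, form a $\bJ$-bisimulation.

Conversely, let $W$ be a $\bJ$-bisimulation. Call a pair $f\colon V\to a$, $g\colon V\to b$ \emph{good} if it has the form $(f_0c,g_0c)$, with $c\colon V\to A$ and $(f_0,g_0)\in W_A$. Good pairs are closed under precomposition.

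\begin{claim*}
Let $(f,g)$ be a good pair whose domain $V$ is an epimorphic image of a $\kappa$-presentable object. Let $v\colon V\to B$ be a cofibration with $B$ $\kappa$-presentable, and let $f'v=f$. Then there is a good pair $(f',g')$ with $g'v=g$.
\end{claim*}

\begin{proof}[Proof of the Claim]
If $C\to V$ is epic with $C$ $\kappa$-presentable, then $A+_VB\cong A+_CB$ is $\kappa$-presentable. So $A\to A+_VB$ lies in $\bJ$. Match $[f_0,f']$ along it, and restrict the result to $B$.
\end{proof}

For a path $P$, put $(f,g)\in Z_P$ if $(fe,ge)$ is good for some quotient of paths $e\colon P_0\epi P$ that factors through a $\kappa$-presentable object. Clearly $Z_\zero\neq\emptyset$. Let $f,g,e$ be as stated, let $u\colon P\to P'$ be a morphism of paths, and let $f'u=f$. By symmetry, it suffices to match $f'$.

Write $P'$ as a $\kappa$-directed colimit $(b_i\colon B_i\to P')$ of $\kappa$-presentable objects, with connecting morphisms $b_{ij}$. For $i$ large enough, there are
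\begin{itemize}
\item a morphism $r\colon P_0\to B_i$ with $b_ir=ue$, by the assumption on $e$;
\item a path $P_1$ and a morphism $r_1\colon P_1\to B_i$ such that $e_1=b_ir_1$ is a quotient, by Lemma~\ref{lem:cover}(2).
\end{itemize}
By the same lemma, $\Path(P_0+P_1)$ is finite. The kernels of the maps $\Path(b_{ij}\circ[r,r_1])$ increase with $j$. So, after increasing $i$, we may assume that they are equal for all $j\geq i$. Factor $[r,r_1]$ as
\[
P_0+P_1\overset{[s,s_1]}{\epi}V\overset{v}{\emb}B_i .
\]
Since $\Path[s,s_1]$ is surjective and $\Path v$ is injective, $\Path(b_{ij}v)$ is injective for all $j\geq i$. By Lemma~\ref{lem:cof}, $r$ and all the $b_{ij}v$ are cofibrations. By Lemma~\ref{lem:paths}, $P_0$ and $V$ are epimorphic images of $\kappa$-presentable objects.

We have $f'b_ir=fe$. The Claim, applied to $r$, gives a good pair $(f'b_i,h)$ with $hr=ge$. So $(f'b_iv,hv)$ is good. Its first component factors through every $b_{ij}v$. By the Claim, so does $hv$. The morphism $b_iv\colon V\to P'$ is epic, because $b_ivs_1=e_1$. Lemma~\ref{lem:epi} therefore yields $g'\colon P'\to b$ with $g'b_iv=hv$. Now
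\[
g'ue=g'b_ivs=hvs=hr=ge,
\]
so $g'u=g$. Finally, $(f'e_1,g'e_1)=(f'b_ir_1,hr_1)$ is good, and $e_1$ factors through $B_i$. Hence $(f',g')\in Z_{P'}$.
\end{proof}

\section{From guard trees to adjunctions}\label{sec:from}

Fix a guard tree $\Gamma$ on a tree $F$, and let $F^+$ be the forest $F\setminus\{\bot\}$. Recall that for any small diagram $D\colon\bK\to\cE$, the functor $M\mapsto\cE(D-,M)$ is a right adjoint $\cE\to\widehat\bK$. It preserves $\kappa$-filtered colimits if every $Dk$ is $\kappa$-presentable.

\subsection{Basic guards}
Here presheaves over a forest are enough.

\begin{proposition}\label{prop:basic}
If $\Gamma$ is basic, there is a $\kappa$-accessible arboreal adjunction with finitely presentable paths for which $\sim_R$ and $\bfe_R$ both equal $\equiv_\Gamma$.
\end{proposition}

\begin{proof}
By \cite[Theorem~4.9]{RR}, $\widehat{F^+}$ is arboreal, and its paths are the representables and the initial object. (The amended axiom (iii) holds too, since colimits of presheaves are pointwise.) So the category of paths is equivalent to the poset $F$.

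Each functor $M\mapsto\I{t}_M$ is represented by an object with a $\kappa$-small presentation. Hence $RM=\I{-}_M$ defines a $\kappa$-accessible adjunction $R\colon\cE\to\widehat{F^+}$. Now apply Lemmas~\ref{lem:hm} and~\ref{lem:compare}.
\end{proof}

\subsection{Arbitrary guards}
In general, $M\mapsto\I{-}_M$ does not preserve $\kappa$-filtered colimits. We therefore record all the approximations \eqref{eq:approx} to the guards. To hide them from the game, we spread each of them along a copy of $\mathbb Z$.

For $t\in F^+$, let $(B_{t,i})_{i\in I_t}$ be the diagram \eqref{eq:approx} for $\gamma_t$, and choose a map $i\mapsto i^*$ on $I_t$ as in Lemma~\ref{lem:epi}(1). Let $\Pi$ be the poset of triples $(t,i,n)$, with $t\in F^+$, $i\in I_t$ and $n\in\mathbb Z$, where $(s,i,n)\leq(t,j,n')$ means that $n\leq n'$ and
\[
(s=t\text{ and }i\leq j)\quad\text{or}\quad(s<t\text{ and }i=0).
\]
Let $\cC$ be the full subcategory of $\widehat\Pi$ on the presheaves $X$ such that, for all $t$, $i$ and $n'\leq n$:
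\begin{itemize}
\item[(S)] two elements of $X(t,i^*,n)$ with the same restriction to $(t,0,n')$ have the same restriction to $(t,i,n)$.
\end{itemize}
This condition is modelled on the example of Rabin and Volger recalled in \cite[Appendix~A]{RR}. It is a finitary Horn condition. So $\cC$ is locally finitely presentable, hence locally $\kappa$-presentable, and it is closed in $\widehat\Pi$ under limits, filtered colimits and subpresheaves.

The canonical morphisms make $(t,i,n)\mapsto B_{t,i}$ a functor $\Pi\to\cE$. Put
\[
RM(t,i,n)=\cE(B_{t,i},M).
\]
By the choice of $i^*$, each $RM$ lies in $\cC$. So $R\colon\cE\to\cC$ is a right adjoint that preserves $\kappa$-filtered colimits.

We turn to the factorisation system. For $t\in F^+$, let $V_t\in\cC$ be the subterminal presheaf supported on the triples $(s,i,n)$ with $s\leq t$. A \emph{thread} in $X\in\cC$ is a morphism $h\colon V_t\to X$. We have
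\begin{equation}\label{eq:thread}
\text{two threads $V_t\to X$ that agree at some $(t,0,n_0)$ are equal.}
\end{equation}
Indeed, given $(s,i,n)$ with $s\leq t$, they agree at $(s,0,\min(n,n_0))$, and (S) applies to their values at $(s,i^*,n)$.

A thread $h\colon V_t\to X$ is \emph{anchored} in a subpresheaf $S\subseteq X$ if $h(t,0,n)\in S$ for some $n$. Let $\overline S$ be the union of $S$ and the images of all threads anchored in $S$. We call $S$ \emph{closed} if $\overline S=S$, and \emph{dense} if $\overline S=X$.

\begin{lemma}\label{lem:wooded}
The category $\cC$ is wooded, with quotients the morphisms with dense image and embeddings the monomorphisms with closed image.
\end{lemma}

\begin{proof}
The operation $S\mapsto\overline S$ is monotone, and $f(\overline S)\subseteq\overline{f(S)}$ for every morphism $f$. By \eqref{eq:thread}, a thread anchored in the image of a thread $h$ is a restriction of $h$. So images of threads are closed, and every $\overline S$ is closed. If $S\subseteq S'$ with $S'$ closed in $X$, then $\overline S$ is the same whether computed in $S'$ or in $X$.

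It follows that any $f\colon X\to Y$ factors as a quotient $X\to\overline{f(X)}$ followed by an embedding. Let $e\colon X\to Y$ be a quotient, and let $g\colon Y\to Y'$ send $e(X)$ into a closed $S\subseteq Y'$. Then $g(Y)\subseteq\overline{ge(X)}\subseteq S$, which gives unique diagonal fillers. Both classes are closed under composition with isomorphisms, so we have a factorisation system. Two morphisms out of $Y$ that agree on $e(X)$ agree, by \eqref{eq:thread}, on each thread anchored in $e(X)$. So quotients are epic, and the system is proper.

For stability, let $S'\subseteq Y$ be closed. The pullback of $e$ along $S'$ has image $e(X)\cap S'$, and we show that this is dense in $S'$. An element of $S'$ outside $e(X)$ has the form $h(s,i,n)$, where $h\colon V_t\to Y$ and $h(t,0,n')\in e(X)$. Then $h(s,0,\min(n,n'))$ lies in $e(X)\cap S'$. So the restriction of $h$ to $V_s$ is anchored in $e(X)\cap S'$, as required.
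\end{proof}

\begin{lemma}\label{lem:threads}
The path embeddings into $RM$ are, up to isomorphism, the empty subpresheaf and the threads.
\end{lemma}

\begin{proof}
Threads are monic with closed image, so they are embeddings. If a closed subpresheaf contains an element $h(s,i,n)$ of a thread $h$, then it contains $h(s,0,n)$, and therefore $h(V_s)$. Hence the closed subpresheaves of $V_t$ are $\emptyset$ and the $V_s$ with $s\leq t$. So $V_t$ is a path.

Conversely, let a closed $S\subseteq RM$ be a path. Suppose that some $x\in S(t,i,n)$ lies on no thread of $RM$. For $k\leq n$, let $x_k$ be its restriction to $(t,i,k)$. In $RM$ these restriction maps are bijective, so $x_k$ lies on no thread either. Let $S_k\subseteq S$ be the closure of the subpresheaf generated by $x_k$. It contains $x_k$ but no $x_l$ with $l>k$. So $\Sub S$ is infinite, a contradiction.

Thus every element of $S$ lies on a thread. By the first paragraph, $S$ is a union of images of threads. These images form a finite chain, so $S$ is empty or is one of them.
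\end{proof}

\begin{proposition}\label{prop:general}
For the $\kappa$-accessible wooded adjunction $R\colon\cE\to\cC$ above, $\sim_R$ and $\bfe_R$ both equal $\equiv_\Gamma$.
\end{proposition}

\begin{proof}
A thread $V_t\to RM$ consists of a tuple $\FG{\vec x_t}\to M$ together with, for each $s\leq t$ in $F^+$, an extension of its restriction to $\vec x_s$ along the epimorphism $\FG{\vec x_s}\to\operatorname{colim}_iB_{s,i}$. So threads $V_t\to RM$ correspond bijectively, and naturally in $t$, to elements of $\I{t}_M$.

By Lemma~\ref{lem:threads}, $\Path(RM)$ is the tree of pairs $(t,\vec a)$ with $t\in F$ and $\vec a\in\I{t}_M$, ordered by restriction. The domain of $(t,\vec a)$ is $V_t$, where $V_\bot=\emptyset$, and these objects are pairwise non-isomorphic. So Duplicator wins $\cG(RM,RN)$ exactly when $\I{-}_M$ and $\I{-}_N$ are bisimilar. By Lemma~\ref{lem:hm}, this means $M\equiv_\Gamma N$. Since the $V_t$ are subterminal, $\sim_R$ and $\bfe_R$ coincide by Lemma~\ref{lem:compare}.
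\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The first implication follows from Lemma~\ref{lem:paths} and Proposition~\ref{prop:bound}, and the second from Lemma~\ref{lem:compare}.

To attain the bound, define a basic guard tree by giving each node $t$ the following children:
\begin{itemize}
\item for each atomic formula in $\vec x_t$, a child with context $\vec x_t$ and that formula as its guard;
\item for each sequence of sorts of length less than $\kappa$, a child with guard $\top$, whose context extends $\vec x_t$ by fresh variables of these sorts.
\end{itemize}
By induction on formulae, simultaneously for all $t$, every formula of $\Lang_{\infty,\kappa}$ in context $\vec x_t$ is equivalent to one in $\Lang_t$. Children of the first kind account for atomic formulae, and those of the second kind for quantifiers. So $\equiv_\Gamma$ is $\eqk$, and Proposition~\ref{prop:basic} applies.
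\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $R\colon\cE\to\cC$ be a $\kappa$-accessible wooded adjunction. Since $\cC(-,RM)\cong\cE(L-,M)$, Lemma~\ref{lem:paths} allows us to apply Proposition~\ref{prop:unravel} to the restriction of $L$ to paths. So $\sim_R$ equals $\equiv_\Gamma$ for some guard tree $\Gamma$, which can be taken basic if the paths are $\kappa$-presentable. If $\cC$ is arboreal, Proposition~\ref{prop:J} allows us to use the restriction of $L$ to $\bJ$ instead. Its values are $\kappa$-presentable, so $\Gamma$ can again be taken basic.

The converse implications, and the last sentence of the theorem, are Propositions~\ref{prop:general} and~\ref{prop:basic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mso}]
Choose an infinite regular $\kappa$ larger than the cardinalities of all the structures $LP$. These are then $\kappa$-dominated. By Proposition~\ref{prop:bound} and Lemma~\ref{lem:compare}, $\eqk$ implies $\bfe_R$.

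For infinite cardinals $\lambda,\mu$, let $G_{\lambda,\mu}$ be the poset on $\lambda\sqcup\mu\sqcup(\lambda\times\mu)$ in which each pair lies above its two components. Pairs of $\kappa$-small partial injections, one from $\kappa$ to $\kappa$ and one from $\kappa$ to $\kappa^+$, induce partial isomorphisms from $G_{\kappa,\kappa}$ to $G_{\kappa,\kappa^+}$. Each of these extends to another one that covers any given $\kappa$-small subset on either side. By induction on formulae, $G_{\kappa,\kappa}\eqk G_{\kappa,\kappa^+}$.

Consider the MSO sentence stating that there is a set $X$ of non-minimal elements such that each minimal element lies below exactly one member of $X$. It holds in $G_{\lambda,\mu}$ if, and only if, $\lambda=\mu$.
\end{proof}

\section{Conclusion}

On every locally $\kappa$-presentable category, equivalence in $\Lang_{\infty,\kappa}$ is the finest relation induced by a $\kappa$-accessible wooded adjunction, and no assumption on paths or embeddings is needed for this. For path bisimilarity, guard trees describe all the relations that occur, and basic guard trees describe those that come from arboreal adjunctions.

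When embeddings between paths are not unique, $\bfe_R$ can be strictly coarser than $\sim_R$ (Remark~\ref{rem:twist}). Theorems~\ref{thm:bound} and~\ref{thm:hintikka} apply to these coarser relations too, but we have not classified them.

\end{document}
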